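\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Vb}{\overline V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[The discontinuity set of optimal maps]{On the total measure of the discontinuity set of optimal transport maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Lipschitz targets for which the discontinuity set of the quadratic optimal transport map has finite $(n-1)$-dimensional measure for every source. In dimension $n\geq 3$ they are the convex domains. In the plane they are the domains with finitely many reflex points. For every other target we construct a bounded connected source for which this measure is infinite, with both densities uniform. This answers two questions of McCann and Rakshit, and shows that their length bound for polygons has no analogue for polyhedra.
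\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main theorem}
Let $U$ and $V$ be bounded open subsets of $\R^n$, $n\geq2$, carrying densities $f$ and $g$ of equal mass such that
\begin{equation}\label{eq:dens}
0<\lambda\leq f,g\leq\Lambda<\infty
\end{equation}
on $U$ and $V$ respectively. The optimal map from $f$ to $g$ for the cost $|x-y|^2$ is the gradient of a convex function $u$. We write $J$ for the set of points of $U$ where $u$ is not differentiable, and $\Sigma$ for the closure of $J$ relative to $U$. Since $\nabla u$ is unique almost everywhere in $U$, these sets depend only on $f$ and $g$.

McCann and Rakshit \cite[Theorem 1.7]{MR} proved that if $n=2$ and $V$ is a polygon, then
\begin{equation}\label{eq:bound}
\HH^{n-1}(\Sigma)\leq C_V\diam(U)^{n-1}
\end{equation}
with a constant independent of $U$, $f$ and $g$. In \cite[Section 6]{MR} they ask whether \eqref{eq:bound} holds for non-convex polyhedra when $n\geq3$. They also ask which geometric assumptions on $V$ guarantee $\HH^{n-1}(\Sigma)<\infty$. We answer the first question in the negative, and the second for all Lipschitz domains.

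A \emph{domain} is a connected open set. We call $q\in\partial V$ a \emph{reflex point} if there is no $r>0$ for which $V\cap B_r(q)$ is convex.

\begin{thm}\label{thm:main}
Let $V\subset\R^n$ be a bounded Lipschitz domain.
\begin{enumerate}
\item[(a)] Suppose that $n\geq3$ and $V$ is convex, or that $n=2$ and $V$ has finitely many reflex points. Then there is $C_V$ such that \eqref{eq:bound} holds for every bounded open $U$ and all densities satisfying \eqref{eq:dens}.
\item[(b)] In all other cases there is a bounded domain $U$ with $|U|=|V|$ such that the optimal map from $1_U$ to $1_V$ has
\[
\HH^{n-1}(J)=\infty .
\]
There are also smooth domains $U_N$ with $|U_N|=|V|$, contained in a fixed ball, such that the optimal maps from $1_{U_N}$ to $1_V$ have $\HH^{n-1}(J)\to\infty$.
\end{enumerate}
\end{thm}

For example, \eqref{eq:bound} fails for an L-shaped prism in $\R^3$ and for an annulus in $\R^2$, even among smooth connected sources. Part (b) will follow from the next theorem, whose hypothesis is explained in Definition~\ref{def:chain}.

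\begin{thm}\label{thm:chain}
There is $\eta=\eta(n)\in(0,1)$ such that the conclusions of Theorem~\ref{thm:main}(b) hold for every bounded domain $V\subset\R^n$ that has an $\eta$-chain.
\end{thm}

\subsection{History of the problem}
Caffarelli \cite{Caf} showed that $J$ is empty when $V$ is convex, and that it need not be empty otherwise. Without convexity, Figalli \cite{Fig10} in the plane and Figalli and Kim \cite{FK} in all dimensions proved that the map is regular outside a closed set of measure zero. De Philippis and Figalli treated general costs in \cite{DF15}, and asked in \cite{DF14} for finer estimates on the singular set. For smooth domains and densities, Chen, Li, Li, Liu and Wu \cite{CLLLW} recently proved that it has Hausdorff dimension at most $n-1$.

More is known for special targets. Kitagawa and McCann \cite{KM} and Chen and Liu \cite{CL} studied targets made of separated pieces. Chen, Li and Liu \cite{CLL} showed that for a polygon the discontinuity set is locally a smooth curve away from finitely many points. The authors of \cite{CLLLW} have also obtained a local regularity theorem for polyhedra in all dimensions; see the account in \cite[Section 6]{MR}. These theorems describe the singular set near points of $U$. The estimate \eqref{eq:bound} controls it all the way up to $\partial U$.

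\subsection{Outline of the construction for a reflex edge}
A jump of $\nabla u$ is associated with a chord that crosses the complement of $V$, and the sheet of discontinuity is normal to that chord. Many sheets of unit area fit into a bounded source if their chords follow one another along a curve of finite total curvature. Near a reflex vertex of a polygon, such a curve can cross the complement only finitely many times.

Near a reflex edge this is no longer so. Let $V=\{y_3<|y_1|\}$ near the origin of $\R^3$. For small $a,\ell>0$ the segment
\[
r\mapsto\bigl(a\ell r,\ (3+r)\ell,\ a\ell/4\bigr),\qquad |r|\leq1,
\]
passes from one side of the edge to the other through the complement of $\Vb$. Its angle with the edge is about $a$. Letting $a$ and $\ell$ tend to zero quickly, we obtain infinitely many chords on a single zigzag of finite total curvature.

We then take a convex function with a ridge along the zigzag and use it as a dual potential. Around each chord we modify it so that the source contains a thin plate of unit radius, and we show that the map jumps across a fixed portion of that plate. Finally, an iteration joins the plates into one connected source of density one.

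\subsection{Contributions of this paper}
The main point is part (b) of Theorem~\ref{thm:main}: when $n\geq3$, any reflex point of a Lipschitz target is enough to produce infinite measure. The planar case of part (a) extends \cite[Theorem 1.7]{MR} from polygons to the largest possible class of Lipschitz domains. The convex case of part (a) is Caffarelli's theorem.

Several ingredients are known. Convex functions with a ridge along a prescribed difference-of-convex graph appear in the work of Zaj\'i\v{c}ek \cite{Zaj}. The comparison with a Knothe rearrangement in Lemma~\ref{lem:plate} follows Carlier, Galichon and Santambrogio \cite{CGS}. The Lipschitz graph argument in Section~\ref{sec:plane} is of the type used in \cite{CM,KM}. Lemma~\ref{lem:heinz} is a one-sided form of the planar strict convexity theorem of Aleksandrov and Heinz, a form also used in \cite{MR}.

Theorem~\ref{thm:main} concerns the total measure and arbitrary sources. We make no claim about the measure of $\Sigma$ in compact subsets of $U$, or about one fixed smooth source.

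\subsection{Organization}
Section~\ref{sec:elements} fixes notation, records standard facts and defines chains. Section~\ref{sec:chains} finds a chain in every target covered by Theorem~\ref{thm:main}(b). Section~\ref{sec:sheet} turns one chord into one sheet of discontinuity, and Section~\ref{sec:iteration} iterates this to prove Theorem~\ref{thm:chain}. Section~\ref{sec:plane} contains the planar upper bound and the proof of Theorem~\ref{thm:main}. An approximation lemma is left to the Appendix.

\section{Elements of optimal transport}\label{sec:elements}

\subsection{Notation and known results}
Lebesgue measure is denoted by $|\cdot|$ or $dx$. Convex functions are finite on $\R^n$ unless we say otherwise. We write $\|\cdot\|$ for the supremum norm on $\Vb$.

\begin{thm}[Brenier \cite{Bre}, McCann \cite{Mc}]\label{thm:brenier}
Let $\nu$ and $\mu$ be compactly supported measures of equal finite mass. Suppose that $\nu$ is absolutely continuous and that $\mu$ is supported in a compact convex set $D$. Then there is a convex function $v$, with all subgradients in $D$, such that $(\nabla v)_\#\nu=\mu$. Any two gradients of convex functions that push $\nu$ to $\mu$ agree $\nu$-a.e., and they minimize the quadratic cost among all couplings.
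\end{thm}

\begin{thm}[Caffarelli \cite{Caf}; see also {\cite[Section 4.6]{Fig17}}]\label{thm:caf}
If $U$ is bounded and open, $V$ is bounded, open and convex, and \eqref{eq:dens} holds, then $u\in C^1(U)$.
\end{thm}

We also use the following properties of convex functions \cite[Sections 24--25]{Roc}. Suppose that $u_j\to u$ locally uniformly. Then $\nabla u_j\to\nabla u$ a.e. Moreover, if $K$ is compact and $\partial u(K)$ lies in an open set, then $\partial u_j(K)$ lies in that set for all large $j$.

\subsection{Dual potentials}
Let $V$ be a bounded open set. For $v\in C(\Vb)$ put
\[
v^\star(x):=\max_{y\in\Vb}\,\bigl(x\cdot y-v(y)\bigr),\qquad x\in\R^n .
\]
This function is convex, and $\partial v^\star(x)$ is the convex hull of the set of maximizers. In particular $\nabla v^\star(x)\in\Vb$ wherever the gradient exists. Also $|v^\star-\tilde v^\star|\leq\|v-\tilde v\|$ on $\R^n$.

If $v$ is convex on $\R^n$, we write
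\[
\mu_v:=(\nabla v)_\#(1_V\,dy).
\]
When $y\in V$ and $x=\nabla v(y)$, the point $y$ is a maximizer for $v^\star(x)$. So if $\mu_v$ is absolutely continuous,
\begin{equation}\label{eq:inverse}
\nabla v^\star(\nabla v(y))=y\quad\text{for a.e. }y\in V,
\end{equation}
and $\nabla v^\star$ is the optimal map from $\mu_v$ to $1_V$. The same is true with $1_V$ replaced by a positive density $g$.

\begin{lem}\label{lem:patch}
Let $v$ be convex. Suppose that $V$ is a finite disjoint union of Borel sets $E_i$ with $(\nabla v)_\#(1_{E_i}dy)\leq dx$. Then $\mu_v\leq dx$. In particular, if $\mu_{v_1}\leq dx$ and $\mu_{v_2}\leq dx$, then $\mu_{\max(v_1,v_2)}\leq dx$.
\end{lem}

\begin{proof}
The measure $\mu_v$ is absolutely continuous. By \eqref{eq:inverse}, $(\nabla v)_\#(1_{E_i}dy)$ is concentrated on $(\nabla v^\star)^{-1}(E_i)$, and these sets are disjoint. For the last assertion, recall that two locally Lipschitz functions have the same gradient a.e.\ on the set where they agree.
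\end{proof}

\begin{lem}\label{lem:stable}
Let $V$ be a bounded domain, $p\in\Vb$, and let $v$ be convex. Let $\mu^j$ be measures of mass $|V|$, supported in a fixed ball and converging weakly to $\mu_v$. Then there are convex functions $v^j$ with $\mu_{v^j}=\mu^j$, $v^j(p)=v(p)$ and $\|v^j-v\|\to0$.
\end{lem}

\begin{proof}
Theorem~\ref{thm:brenier} provides uniformly Lipschitz $v^j$, which we normalize at $p$. Any subsequential limit $v^\infty$ has $\mu_{v^\infty}=\mu_v$, because the gradients converge a.e. Hence $\nabla v^\infty=\nabla v$ a.e.\ in $V$. Since $V$ is connected, $v^\infty=v$ on $\Vb$.
\end{proof}

\subsection{Gates and chains}
We now make precise the chords described in the introduction.

\begin{DEF}\label{def:chain}
Fix $\eta\in(0,1)$. Given $\kappa>0$, a segment $[c-d,c+d]$ with $d\neq0$ is a \emph{$\kappa$-gate} if
\[
\dist(c,\Vb)>\kappa|d|^2,\qquad
\dist(c+rd,\R^n\setminus V)>\kappa|d|^2\quad\text{for }\eta\leq|r|\leq1 .
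\]
An \emph{$\eta$-chain} is a sequence of $\kappa$-gates $[c_k-d_k,c_k+d_k]$, with one common $\kappa$, such that for some point $p$ and some unit vector $\omega$,
\[
c_k\to p,\qquad |d_k|\leq\tfrac12|c_k-p|,\qquad
\frac{c_k-p}{|c_k-p|}\to\omega,\qquad \frac{d_k}{|d_k|}\to\omega .
\]
\end{DEF}

Necessarily $p\in\partial V$. A $\kappa$-gate is also a $\kappa'$-gate for every $\kappa'<\kappa$.

\section{Chains in non-convex domains}\label{sec:chains}

A \emph{chart} is an open box in orthonormal coordinates $y=(\hat y,y_n)$ in which $V$ coincides with $\{y_n<\phi(\hat y)\}$. Here $\phi$ is $L$-Lipschitz, and its graph stays away from the top and bottom of the box. A point of the graph is reflex exactly when $\phi$ is concave in no neighborhood of it. In this section $\eta\in(0,1)$ is arbitrary, and we prove the following.

\begin{thm}\label{thm:exist}
The open set $V$ has an $\eta$-chain in each of the following cases.
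\begin{enumerate}
\item[(i)] $n\geq3$, and there is a chart in which $\phi$ is not concave.
\item[(ii)] $n=2$, and $V$ is a bounded Lipschitz domain with infinitely many reflex points.
\end{enumerate}
\end{thm}

The \emph{height} of a point is $y_n-\phi(\hat y)$. Close to any given point of the graph, a point of height $h$ has distance at least $|h|/(1+L)$ from $\partial V$.

In the next two lemmas, $\varphi(t)$ is the restriction of $\phi$ to a line, parametrized by arc length. We call $\tau$ a \emph{$\sigma$-contact point with slope $\beta$} if
\[
\varphi(t)\geq\varphi(\tau)+\beta(t-\tau)+\sigma(t-\tau)^2\quad\text{for $t$ near $\tau$}.
\]

\begin{lem}\label{lem:contact}
Fix $\sigma>0$. Let $\tau_k\neq\tau_*$ be $\sigma$-contact points with slopes $\beta_k$, converging to a point $\tau_*$ of the domain of $\varphi$. If
\[
\beta_k-\frac{\varphi(\tau_k)-\varphi(\tau_*)}{\tau_k-\tau_*}\to0,
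\]
then $V$ has an $\eta$-chain.
\end{lem}

\begin{proof}
We have $|\beta_k|\leq L$. After taking a subsequence and possibly reversing $t$, we may assume that $\tau_k>\tau_*$ and $\beta_k\to\beta$. In the vertical plane over the line, set
\[
c_k=\bigl(\tau_k,\ \varphi(\tau_k)+\tfrac12\sigma\eta^2\ell_k^2\bigr),\qquad d_k=\ell_k(1,\beta_k),
\]
where $\ell_k>0$ is small and $\ell_k/(\tau_k-\tau_*)\to0$. The height of $c_k$ is $\frac12\sigma\eta^2\ell_k^2$. For $\eta\leq|r|\leq1$, the height of $c_k+rd_k$ is at most $-\frac12\sigma\eta^2\ell_k^2$. These segments are therefore $\kappa$-gates with $\kappa=\sigma\eta^2/(4(1+L)^3)$. They form a chain with $p=(\tau_*,\varphi(\tau_*))$ and $\omega$ parallel to $(1,\beta)$.
\end{proof}

A \emph{well} of $\varphi$ is a pair $(I,l)$, with $I$ a compact interval and $l$ an affine function, such that
\[
\min_I(\varphi-l)<\min_{\partial I}(\varphi-l).
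\]
If $\varphi$ is not concave, then it lies strictly below one of its chords at some point, and this chord gives a well. Given a well, every sufficiently small $\sigma>0$ satisfies
\begin{equation}\label{eq:interior}
\text{for $|\alpha|\leq\sigma$, all minimizers of $\varphi-l-\sigma t^2-\alpha t$ on $I$ lie in $\interior I$.}
\end{equation}
The next lemma shows that, in the absence of a chain, every well contains a corner.

\begin{lem}\label{lem:corner}
Suppose that $V$ has no $\eta$-chain and that \eqref{eq:interior} holds. Then there are rational numbers $\alpha\in[-\sigma,\sigma]$ and $m>0$, and a point $\tau\in\interior I$, such that $\psi:=\varphi-l-\sigma t^2-\alpha t$ satisfies
\begin{equation}\label{eq:corner}
\psi(t)\geq\psi(\tau)+m|t-\tau|\qquad(t\in I).
\end{equation}
Consequently, with $\beta:=l'+\alpha+2\sigma\tau$,
\begin{equation}\label{eq:corner2}
\varphi(t)\geq\varphi(\tau)+\beta(t-\tau)+m|t-\tau|\qquad(t\in I),
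\end{equation}
and $\tau$ is a $1$-contact point with slope $\beta$.
\end{lem}

\begin{proof}
Let $\psi_0=\varphi-l-\sigma t^2$. For each rational $\alpha\in[-\sigma,\sigma]$, choose a minimizer $\tau(\alpha)$ of $\psi_0-\alpha t$ on $I$. It is a $\sigma$-contact point of $\varphi$ with slope $l'+\alpha+2\sigma\tau(\alpha)$.

Suppose that $\alpha\mapsto\tau(\alpha)$ is injective. Then there are $\alpha_k\to\alpha_*$ with $\tau_k:=\tau(\alpha_k)\to\tau_*$ and $\tau_k\neq\tau_*$. The point $\tau_*$ minimizes $\psi_0-\alpha_*t$, so
\[
\alpha_*(\tau_k-\tau_*)\leq\psi_0(\tau_k)-\psi_0(\tau_*)\leq\alpha_k(\tau_k-\tau_*).
\]
The difference quotients of $\varphi$ between $\tau_k$ and $\tau_*$ thus tend to $l'+\alpha_*+2\sigma\tau_*$. Lemma~\ref{lem:contact} then gives a chain, contrary to assumption.

Hence $\tau(\alpha_1)=\tau(\alpha_2)=:\tau$ for some $\alpha_1<\alpha_2$. This gives \eqref{eq:corner} with $\alpha=(\alpha_1+\alpha_2)/2$ and $m=(\alpha_2-\alpha_1)/2$. Inequality \eqref{eq:corner2} follows from $t^2\geq\tau^2+2\tau(t-\tau)$.
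\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(i)]
Suppose that there is no chain. Choose a horizontal line along which $\phi$ is not concave, and a second horizontal direction orthogonal to it; this is where $n\geq3$ is used. We work in the three-dimensional affine space with the corresponding coordinates $(t,s,y_n)$, so that $\phi(\cdot,0)$ has a well $(I,l)$. There are $\sigma>0$ and a closed interval $S$ around $0$ such that \eqref{eq:interior} holds for $\phi(\cdot,s)$ whenever $s\in S$.

For rational $\alpha\in[-\sigma,\sigma]$ and $m>0$, consider the set of $s\in S$ such that $\phi(\cdot,s)$ satisfies \eqref{eq:corner} for some $\tau\in I$. These sets are closed, and they cover $S$ by Lemma~\ref{lem:corner}. By Baire's theorem one of them contains an open interval $S'$. For $s\in S'$ denote the corner by $\tau(s)$; it lies in $\interior I$ by \eqref{eq:interior}.

Apply \eqref{eq:corner} at $s$ with $t=\tau(s')$, and at $s'$ with $t=\tau(s)$. Adding the two inequalities gives
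\[
2m|\tau(s)-\tau(s')|\leq2L|s-s'| .
\]
So the curve $G(s):=(\tau(s),s,\phi(\tau(s),s))$ is Lipschitz, and the slope $\beta(s)$ in \eqref{eq:corner2} is continuous. Let $s_0\in S'$ be a point where $G$ is differentiable, and put
\[
p=G(s_0),\qquad \xi=G'(s_0)\neq0,\qquad e=(1,0,\beta(s_0)).
\]
For $a,\ell>0$ set
\[
c=p+3\ell\xi+\tfrac12m\eta a\ell\,e_n,\qquad d=\ell(\xi+ae).
\]
With $a$ fixed and $\ell\to0$ we have, uniformly for $|r|\leq1$,
\[
c+rd=G\bigl(s_0+(3+r)\ell\bigr)+ra\ell\,e+\tfrac12m\eta a\ell\,e_n+o(\ell).
\]
Therefore $c$ has height $\frac12m\eta a\ell+o(\ell)$. By \eqref{eq:corner2}, for $\eta\leq|r|\leq1$ the height of $c+rd$ is at most
\[
\tfrac12m\eta a\ell-m|r|a\ell+o(\ell)\leq-\tfrac12m\eta a\ell+o(\ell).
\]
These heights are of order $\ell$, while $|d|^2$ is of order $\ell^2$. So for each $a$ the segment $[c-d,c+d]$ is a $1$-gate once $\ell$ is small. Taking $a_k\to0$, and then $\ell_k\to0$ fast enough, we obtain a chain with $\omega=\xi/|\xi|$. This is a contradiction.
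\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(ii)]
Suppose again that there is no chain. The reflex points accumulate at a point of $\partial V$. We can therefore choose a chart with $\phi(0)=0$ in which $\phi$ is concave on no interval $(0,r)$. Put $\rho(t)=\phi(t)/t$.

By Lemma~\ref{lem:contact}, it is enough to find $1$-contact points $\tau_k\to0^+$ whose slopes satisfy $\beta_k-\rho(\tau_k)\to0$. We will get them by applying Lemma~\ref{lem:corner} to a well $(I,l)$ with small $\sigma$. Note that, as $\sigma\to0$,
\begin{equation}\label{eq:smallsigma}
\beta\to l',\qquad(\phi-l)(\tau)\to\min_I(\phi-l).
\end{equation}
Recall that a function is quasiconcave if its minimum on each compact interval is attained at an endpoint. A continuous quasiconcave function on $(0,r)$ is monotone near $0$.

First suppose that $\rho$ is quasiconcave on no interval $(0,r)$. Then there are intervals $I\subset(0,r)$, for arbitrarily small $r$, with $b:=\min_I\rho<\min_{\partial I}\rho$. Taking $l(t)=bt$ gives a well of $\phi$ with $\min_I(\phi-l)=0$. Since $\min I>0$, \eqref{eq:smallsigma} shows that $\beta$ and $\rho(\tau)$ both tend to $b$ as $\sigma\to0$. This gives the required points.

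Otherwise $\rho$ is monotone near $0$. Being bounded, it has a limit $b$ there. By \eqref{eq:smallsigma} it now suffices to find, for each $\epsilon>0$, a well with $I\subset(0,\epsilon)$ and $|l'-b|\leq\epsilon$. If there is none, then both functions $\phi-(b\pm\epsilon)t$ are quasiconcave on $(0,\epsilon)$, and so they are monotone near $0$. They vanish at $0$, and near $0$ the first is negative and the second positive. Hence the first is nonincreasing and the second nondecreasing on some interval $(0,r)\subset(0,\epsilon)$. All chords of $\phi$ over $(0,r)$ then have slope in $[b-\epsilon,b+\epsilon]$. Since $\phi$ is not concave there, one of these chords gives a well of the required kind after all.
\end{proof}

\section{One sheet of discontinuity}\label{sec:sheet}

In this section and the next, $\eta$ is the dimensional constant of Lemma~\ref{lem:plate} below, and $V$ is a bounded domain with an $\eta$-chain. We may assume that $p=0$, $\omega=e_1$ and $\kappa\leq1/16$, and we write $y=(y_1,y')$. Our goal is Proposition~\ref{prop:insert}, which produces a sheet of definite area from each gate.

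\subsection{A ridge along the chain}
Let $a_k=c_k-d_k$, $b_k=c_k+d_k$ and $\ell_k=d_{k,1}$. The directions of $a_k$, $b_k$ and $d_k$ all tend to $e_1$. After passing to a subsequence, we have for $k\geq1$
\[
0<\ell_k\leq1,\qquad 0<b_{k+1,1}\leq\tfrac12a_{k,1},\qquad
\frac{|a_k'|}{a_{k,1}},\ \frac{|b_k'|}{b_{k,1}},\ \frac{|d_k'|}{\ell_k}\leq2^{-k}.
\]
The segment from $b_{k+1}$ to $a_k$ then has slope at most $3\cdot2^{-k}$ over the $y_1$-axis. These segments and the gates form the graph $y'=\gamma(y_1)$ of a Lipschitz function. We extend $\gamma$ by $0$ for $y_1\leq0$, and by a constant for $y_1\geq b_{1,1}$. The slopes are summable, so $\gamma''$ is a finite vector measure, concentrated at the break points.

Let $\chi\geq0$ be the convex function that vanishes on $(-\infty,0]$ and satisfies $\chi''=|\gamma''|$. Define
\[
\Psi(y):=\kappa^{-1}\bigl(\chi(y_1)+|y'-\gamma(y_1)|\bigr)+|y|^2 .
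\]
The expression in parentheses is the supremum, over $|\zeta|\leq1$, of the convex functions $\chi(y_1)-\zeta\cdot\gamma(y_1)+\zeta\cdot y'$. Thus $\Psi-|y|^2$ is convex and nonnegative, and $\Psi(0)=0$. For $\theta\geq1$ the map $\nabla(\theta\Psi)$ does not decrease distances, so
\begin{equation}\label{eq:psi}
\mu_{\theta\Psi}\leq dx .
\end{equation}

Near the $k$th gate we use the volume-preserving affine coordinates
\[
t=y_1-c_{k,1},\qquad z=y'-c_k'-t\,m_k,\qquad\text{where }m_k=d_k'/\ell_k .
\]
With $r_k=\kappa\ell_k^2$, define the \emph{tubes}
\[
Q_k=\{|t|<\ell_k,\ |z|<r_k\},\qquad Q_k^\pm=Q_k\cap\{\pm t>0\}.
\]
They are pairwise disjoint, they do not contain $0$, and they converge to $0$. By the definition of a gate,
\begin{equation}\label{eq:wall}
Q_k\cap\{t=0\}\cap\Vb=\emptyset,\qquad Q_k\cap\{|t|\geq\eta\ell_k\}\subset V .
\end{equation}

\subsection{Witnesses}
We need a way of recording a sheet that survives small changes of the potential. Let $c_n$ be half the volume of an $(n-1)$-dimensional ball of radius $1/16$.

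\begin{DEF}
A \emph{$k$-witness} for $v\in C(\Vb)$ is a set $X=X^-+[0,b]e_1$, with $b>0$ and $X^-$ compact, such that the projection of $X^-$ onto $e_1^\perp$ has measure at least $c_n$ and
\[
\partial v^\star(X)\subset Q_k,\qquad\partial v^\star(X^-)\subset Q_k^-,\qquad\partial v^\star(X^-+be_1)\subset Q_k^+ .
\]
\end{DEF}

\begin{lem}\label{lem:witness}
Let $X$ be a $k$-witness for $v$.
\begin{enumerate}
\item[(i)] The points of $X$ where $v^\star$ is not differentiable form a set of $\HH^{n-1}$-measure at least $c_n$.
\item[(ii)] $X$ is disjoint from every $k'$-witness for $v$ with $k'\neq k$.
\item[(iii)] There is $\delta>0$ such that $X$ is a $k$-witness for every $\tilde v$ with $\|\tilde v-v\|\leq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $v^\star$ is differentiable at every point of $x+[0,b]e_1$, for some $x\in X^-$. Then $\nabla v^\star$ traces a continuous path in $\Vb\cap Q_k$ from $Q_k^-$ to $Q_k^+$, contradicting \eqref{eq:wall}. So each of these segments contains a point of non-differentiability, and projecting onto $e_1^\perp$ gives (i). Part (ii) holds because the tubes are disjoint. Part (iii) follows from the convergence of subdifferentials, since $X$ is compact and $Q_k$, $Q_k^\pm$ are open.
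\end{proof}

\subsection{The plate estimate}
The next lemma describes the transport from a plate to a tube, after both have been rescaled to the cylinder $P=(-1,1)\times B_1\subset\R\times\R^{n-1}$. It is essential that $\eta$ does not depend on the anisotropy $\epsilon$.

\begin{lem}\label{lem:plate}
There is $\eta=\eta(n)\in(0,1/2)$ with the following property. Let $W$ be open with $P\cap\{|t|>\eta\}\subset W\subset P$, and let $0<\epsilon\leq1$. Let $u(s,\xi)$ be convex, and suppose that
\[
(t,z):=(\epsilon^{-1}\partial_su,\ \nabla_\xi u)
\]
pushes the uniform probability on $P$ to the uniform probability on $W$. Then there is a compact set $A\subset B_{1/16}$, of measure at least $c_n$, such that
\[
|t-s|<\tfrac1{16},\qquad|z-\xi|<\tfrac1{16}
\]
whenever $\xi\in A$, $|s|\leq1/8$ and $(\epsilon t,z)\in\partial u(s,\xi)$.
\end{lem}

\begin{proof}
Below, $C$ depends only on $n$. Let $\pi$ be the coupling induced by the map. Since $(\epsilon t,z)=\nabla u(s,\xi)$, it maximizes $\int(\epsilon st+\xi\cdot z)$ among couplings. Equivalently, it minimizes $\int(\epsilon|s-t|^2+|\xi-z|^2)$.

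Let $D$ be the minimal quadratic cost between the $\xi$-marginal of the source and the $z$-marginal of the target. These marginals differ by at most $C\eta$ in total variation, so $D\leq C\eta$. We build a competitor by first coupling $\xi$ and $z$ optimally. Given $(\xi,z)$, we then send $s\in(-1,1)$ to the fibre $W_z$ by increasing rearrangement. Since $W_z$ omits at most length $2\eta$ from $(-1,1)$, this moves $s$ by at most $2\eta$. Hence
\[
\epsilon\int|s-t|^2\,d\pi+\int|\xi-z|^2\,d\pi\leq4\epsilon\eta^2+D .
\]
The second integral is at least $D$. We conclude that
\begin{equation}\label{eq:L2}
\int|s-t|^2\,d\pi\leq4\eta^2,\qquad\int|\xi-z|^2\,d\pi\leq C\eta .
\end{equation}

We claim that for small $\eta$ the bound on $z$ holds at every point of $[-\frac18,\frac18]\times\overline B_{1/16}$. If not, take counterexamples $u_j$ with $\eta_j\to0$ and $\epsilon_j\to\epsilon_*\in[0,1]$. By \eqref{eq:L2} and convexity, after adding constants, $u_j\to\frac12(\epsilon_*s^2+|\xi|^2)$ locally uniformly in $P$. The convergence of subdifferentials gives a contradiction.

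For the bound on $t$, apply Chebyshev's inequality to \eqref{eq:L2}. For all $\xi$ outside a set of measure $C\eta$, the derivative $t(\cdot,\xi)$ of the convex function $\epsilon^{-1}u(\cdot,\xi)$ satisfies
\[
\int_{-1}^1|t(s,\xi)-s|^2\,ds\leq\eta .
\]
Suppose that a subgradient of this function at some $s_0\in[-\frac18,\frac18]$ differs from $s_0$ by at least $1/16$. By monotonicity, $|t-s|\geq1/32$ on an adjacent interval of length $1/32$. This is impossible if $\eta<32^{-3}$. For small $\eta$ we may therefore take $A$ to be a compact set of such $\xi$ in $B_{1/16}$ with measure at least $c_n$.
\end{proof}

\subsection{Inserting a plate}
\begin{prop}\label{prop:insert}
There is $R_0>\sup_V|\nabla(2\Psi)|$ with the following property. Let $w=\theta\Psi+\mathrm{const}$, where $1\leq\theta\leq2$, and let $k\geq1$. Then there are a convex function $w_k$ and a compact set $X$ such that:
\begin{enumerate}
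\item[(i)] $w_k=w$ outside $Q_k$, and $w\leq w_k\leq w+\ell_k^2$;
\item[(ii)] $\mu_{w_k}\leq dx$, and $\mu_{w_k}$ is supported in $\overline B_{R_0}$;
\item[(iii)] if $v$ is convex and $v=w_k$ on $Q_k$, then $X$ is a $k$-witness for $v$, and $\mu_v\geq dx$ on a neighborhood of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the index $k$ from $Q,c,\ell,r,m$. Both $\chi$ and $\gamma$ are affine for $|t|\leq\ell$. Hence on $\overline Q$
\[
w=\mathcal L+\theta\bigl(\kappa^{-1}|z|+|y-c|^2\bigr),
\]
where $\mathcal L$ is affine and $|\nabla\mathcal L|$ is bounded independently of $k$ and $\theta$. Since $|m|\leq1/2$, we have $t^2\leq|y-c|^2\leq2t^2+2|z|^2$. Put $Q^0=\{|t|\leq\ell/4,\ |z|\leq r/8\}$. Then
\begin{equation}\label{eq:levels}
w-\mathcal L\geq\ell^2\ \text{ on }\partial Q,\qquad
w-\mathcal L\leq\tfrac12\ell^2+\tfrac1{16}r^2<\tfrac58\ell^2\ \text{ on }Q^0 .
\end{equation}

In the source, introduce the volume-preserving coordinates $(s,\xi)$ defined by
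\[
x=\nabla\mathcal L+(s-m\cdot\xi,\ \xi),\qquad\text{so that}\quad(x-\nabla\mathcal L)\cdot(y-c)=st+\xi\cdot z .
\]
Let $\Pi=\{|s|<h,\ |\xi|<1\}$, where $h$ is determined by $|\Pi|=|V\cap Q|$. Then $h\leq\ell r^{n-1}$. We choose $R_0$ so large that all these plates lie in $B_{R_0}$.

By Theorem~\ref{thm:brenier} there is a convex function $\psi$, with subgradients in $\overline\Pi$, whose gradient pushes $1_{V\cap Q}$ to $1_\Pi$. Normalize it by $\psi(c)=\mathcal L(c)+\frac34\ell^2$. Since $h\ell+r\leq2r\leq\ell^2/8$, we get
\begin{equation}\label{eq:osc}
\tfrac58\ell^2\leq\psi-\mathcal L\leq\tfrac78\ell^2\quad\text{on }\overline Q .
\end{equation}
Define $w_k=\max(w,\psi)$ in $Q$ and $w_k=w$ elsewhere. By \eqref{eq:levels} and \eqref{eq:osc}, $\psi<w$ on $\partial Q$. So $w_k$ is convex, and it satisfies (i). Part (ii) follows from \eqref{eq:psi} and Lemma~\ref{lem:patch}. The same inequalities show that the open set $O=\{y\in Q:\psi>w\}$ contains $Q^0$.

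To prove (iii), let
\[
\psi^\circ(x)=\max_{y\in\overline{V\cap Q}}\bigl(x\cdot y-\psi(y)\bigr).
\]
Its gradient pushes $1_\Pi$ to $1_{V\cap Q}$. We apply Lemma~\ref{lem:plate} to $r^{-1}(\psi^\circ(x)-x\cdot c)$, using the variables $(s/h,\xi)$ in the source and $(t/\ell,z/r)$ in the target. The hypothesis on $W$ holds by \eqref{eq:wall}, and
\[
\epsilon=h\ell/r\leq\ell^2r^{n-2}\leq1 .
\]
With $A$ given by that lemma, set $X=\{|s|\leq h/8,\ \xi\in A\}$. Then $\partial\psi^\circ(X)\subset Q^0$, and the subgradients of $\psi^\circ$ on the faces $s=\pm h/8$ of $X$ lie in $Q^\pm$. The set $X$ is a union of segments parallel to $e_1$, and its projection onto $e_1^\perp$ is a translate of $A$.

The set $E=\{x\in\Pi:\partial\psi^\circ(x)\subset O\}$ is an open neighborhood of $X$. Almost every $x\in E$ equals $\nabla\psi(y)$, where $y=\nabla\psi^\circ(x)\in V\cap O$. If $v=w_k$ on $Q$, then $v=\psi$ near this $y$. Therefore $x=\nabla v(y)$ and
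\[
v^\star(x)=x\cdot y-v(y)=\psi^\circ(x).
\]
By continuity $v^\star=\psi^\circ$ on all of $E$, so $X$ is a $k$-witness for $v$. Finally, $\mu_v\geq(\nabla\psi)_\#(1_{V\cap O}\,dy)\geq1_E\,dx$.
\end{proof}

\section{Connected sources with infinitely many sheets}\label{sec:iteration}

The measures $\mu_{w_k}$ have density at most one, but they are not uniform measures on domains. We will approximate them by such measures. The approximation destroys the ridge near the origin, so we then restore the ridge at a much smaller scale and insert a new plate there. To keep the source connected, we must control the part of it that is lost when the ridge is restored.

Fix a ball $B_\rho(y_0)\subset V$, and let $C_0=2\max_{\Vb}\Psi+2$. Choose $a>R_0|y_0|$ and $R>\max\{R_0,(a+C_0+1)/\rho\}$. All our sources will lie in the bounded convex set
\[
\Omega=\{x:\ |x|<R,\ x\cdot y_0>-a\},
\]
which contains $\overline B_{R_0}$. For $v\in C(\Vb)$ we write
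\[
F_v:=v^\star+v(0).
\]
This function is convex and nonnegative, because $0\in\Vb$. If $F_v(x)=0$, then $0\in\partial v^\star(x)$.

\begin{lem}\label{lem:connected}
Suppose that $v(0)\leq v\leq v(0)+C_0$ on $\Vb$. Let $0<\epsilon\leq1$ and $Z=\{F_v\leq\epsilon\}$. Then $\Omega\setminus Z$ is connected.
\end{lem}

\begin{proof}
The set $Z$ is closed and convex, and it contains $0$. If $x\in Z$, then $x\cdot y\leq C_0+1$ for all $y\in B_\rho(y_0)$. Hence $x\cdot y_0+\rho|x|\leq C_0+1$, and so $Z\cap\overline\Omega\subset B_R$. It follows that $Z\cap\partial\Omega$ is either empty or a compact convex subset of the relative interior of the flat face of $\Omega$. Thus $\partial\Omega\setminus Z$ is path connected.

The outward radial segment from a point of $\Omega\setminus Z$ to $\partial\Omega$ avoids $Z$. So any two points of $\Omega\setminus Z$ are joined by a path in $\overline\Omega\setminus Z$. Contracting this path slightly toward the origin moves it into $\Omega\setminus Z$.
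\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $\theta_N=1+2^{-N}$. We construct convex functions $v_N$ and compact sets $K_N$, for $N\geq0$, with the following properties.
\begin{enumerate}
\item[(I1)] $\mu_{v_N}\leq dx$, its support is a compact subset of $\Omega$, and it equals $dx$ on a neighborhood of $K_N$.
\item[(I2)] $v_N\geq v_N(0)+\theta_N\Psi$ on $\Vb$, and $\|v_N-2\Psi\|\leq1-2^{-N}$.
\item[(I3)] $F_{v_N}>0$ on $K_N$.
\item[(I4)] $K_N$ contains sets $X_1,\dots,X_N$ such that $X_i$ is a $k_i$-witness for $v_i$, where $k_1<\dots<k_N$.
\end{enumerate}
We denote by $\delta_i$ the number that Lemma~\ref{lem:witness}(iii) gives for $X_i$ and $v_i$. To start, take $v_0=2\Psi$ and $K_0=\emptyset$. Now suppose that $v_N$ and $K_N$ are given.

\emph{Step 1: approximation by a domain.} The map $\nabla v_N^\star$ vanishes a.e.\ on $\{F_{v_N}=0\}$ and pushes $\mu_{v_N}$ to $1_V$. So this set is $\mu_{v_N}$-null. Using (I3), we can choose $\epsilon\in(0,1]$ such that $Z=\{F_{v_N}\leq\epsilon\}$ satisfies
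\[
Z\cap K_N=\emptyset,\qquad\mu_{v_N}(Z)<2^{-N}.
\]
By (I2) and Lemma~\ref{lem:connected}, $\Omega\setminus Z$ is connected. Next choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
R\,(2^{N+2}\delta)^{1/2}+4\delta<\epsilon,\qquad
2\delta\leq2^{-N-1}\min\{1,\delta_1,\dots,\delta_N\}.
\end{equation}
Lemma~\ref{lem:approx} gives a smooth domain $U_N\Subset\Omega$ with $|U_N|=|V|$, and a connected compact set $D_N$, such that
\begin{equation}\label{eq:D}
K_N\subset\interior D_N,\qquad D_N\subset U_N\setminus Z,\qquad|D_N|>|V|-2^{-N}.
\end{equation}
By Lemma~\ref{lem:stable} we may choose $U_N$ so that there is also a convex function $\tilde v_N$ with
\[
\mu_{\tilde v_N}=1_{U_N}dx,\qquad\tilde v_N(0)=v_N(0),\qquad\|\tilde v_N-v_N\|\leq\delta .
\]

\emph{Step 2: restoring the ridge.} Put $w=v_N(0)+\delta+\theta_{N+1}\Psi$. Then $w>\tilde v_N$ near the origin. Choose $k=k_{N+1}$, larger than the previous indices, such that $\ell_k^2\leq\delta$ and $w>\tilde v_N$ on $\overline{Q_k}$. Let $w_k$ and $X_{N+1}$ be given by Proposition~\ref{prop:insert}, and define
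\[
v_{N+1}=\max(\tilde v_N,w_k),\qquad K_{N+1}=D_N\cup X_{N+1}.
\]
By (I2), $w\leq v_N+\delta$ on $\Vb$. Therefore
\begin{equation}\label{eq:step}
\|v_{N+1}-v_N\|\leq2\delta .
\end{equation}
Since $v_{N+1}\geq w$ with equality at $0$, property (I2) holds for $N+1$. Since $v_{N+1}=w_k$ on $Q_k$, so does (I4).

For (I3), note that $F_{v_{N+1}}\geq F_{v_N}-4\delta>\epsilon-4\delta>0$ on $D_N$. On $X_{N+1}$ we have $F_{v_{N+1}}>0$ because $0\notin Q_k$.

It remains to check (I1). Lemma~\ref{lem:patch} gives $\mu_{v_{N+1}}\leq dx$, and this measure is supported in $\overline{U_N}\cup\overline B_{R_0}$. It equals $dx$ near $X_{N+1}$ by Proposition~\ref{prop:insert}(iii). We show that it also equals $dx$ on $U_N\setminus Z$.

Suppose that $y\in V$ and $w(y)\geq\tilde v_N(y)$. By (I2),
\[
2^{-N-1}|y|^2\leq(\theta_N-\theta_{N+1})\Psi(y)\leq2\delta .
\]
If $x=\nabla\tilde v_N(y)\in U_N$, then by (I2) and \eqref{eq:delta},
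\[
F_{v_N}(x)\leq x\cdot y-\tilde v_N(y)+v_N(0)+\delta\leq R|y|+2\delta<\epsilon ,
\]
so $x\in Z$. Thus all the mass of $\mu_{\tilde v_N}$ in $U_N\setminus Z$ comes from the open set $\{w<\tilde v_N\}$. On that set $v_{N+1}=\tilde v_N$. Hence $\mu_{v_{N+1}}=dx$ on $U_N\setminus Z$, which is a neighborhood of $D_N$. This completes the induction.

\emph{Step 3: passage to the limit.} By \eqref{eq:delta} and \eqref{eq:step}, the functions $v_N$ converge uniformly on $\Vb$ to some $v$. The same inequalities give
\begin{equation}\label{eq:tolerance}
\|v-v_i\|\leq\delta_i,\qquad\|\tilde v_N-v_i\|\leq\delta_i\qquad(1\leq i\leq N).
\end{equation}
Let $U=\bigcup_ND_N$. Since $D_N\subset K_{N+1}\subset\interior D_{N+1}$, this is a domain contained in $\Omega$. We have $\mu_{v_{N+1}}\geq1_{D_N}dx$, and the total mass of $\mu_{v_{N+1}}$ is $|V|$. Together with \eqref{eq:D}, this shows that $|U|=|V|$ and that $\mu_{v_N}\to1_U\,dx$ in total variation.

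Each $\nabla v_N^\star$ pushes $\mu_{v_N}$ to $1_V$, and $\nabla v_N^\star\to\nabla v^\star$ boundedly a.e. Therefore $\nabla v^\star$ is the optimal map from $1_U$ to $1_V$. By \eqref{eq:tolerance}, every $X_i$ is a $k_i$-witness for $v$, and $X_i\subset U$. Lemma~\ref{lem:witness} now gives $\HH^{n-1}(J)=\infty$.

In the same way, $X_1,\dots,X_N$ lie in $U_N$ and are witnesses for $\tilde v_N$. So the optimal map from $1_{U_N}$ to $1_V$ has $\HH^{n-1}(J)\geq Nc_n$.
\end{proof}

\section{The planar upper bound}\label{sec:plane}

We turn to part (a) of Theorem~\ref{thm:main} in the plane, where we prove a slightly stronger statement.

\begin{thm}\label{thm:plane}
Let $V\subset\R^2$ be a bounded Lipschitz domain with finitely many reflex points. For every bounded open $U$ and all densities satisfying \eqref{eq:dens}, the set $\Sigma$ is contained in finitely many Lipschitz graphs. Their number and their Lipschitz constants are bounded in terms of $V$ alone.
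\end{thm}

Let $v$ be a convex function whose gradient pushes $g$ to $f$. By \eqref{eq:inverse} we may take $u=v^\star$. Almost every $x\in U$ equals $\nabla v(y)$ for some $y\in V$, and for such $x$ we have
\begin{equation}\label{eq:support}
v(y')\geq x\cdot y'-u(x)\quad\text{for all }y'\in\R^2 .
\end{equation}
By continuity, \eqref{eq:support} holds for every $x\in U$.

\begin{lem}\label{lem:heinz}
The function $v$ is not affine on any nontrivial segment contained in $\Vb$.
\end{lem}

\begin{proof}
Suppose that it is. Such a segment either meets $V$ or lies in a Lipschitz boundary. In both cases we can choose coordinates in which $[-2a,2a]\times\{0\}$ lies in its relative interior and $(-2a,2a)\times(0,b)\subset V$, for some $a,b>0$.

The set $\partial v$ is the same at all relative interior points of the segment. Subtract from $v$ the supporting affine function with the largest slope in $y_2$; this only translates the source. Then $v\geq0$, $v=0$ on the segment, and $v(\pm2a,r)=o(r)$ as $r\to0^+$. By convexity, $v=o(r)$ on $[-2a,2a]\times[0,3r]$.

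On $E=[-a,a]\times[r,2r]$ it follows that $|\partial_1v|=o(r)$ and $|\partial_2v|=o(1)$. So $\nabla v$ maps $E$ into a rectangle of area $o(r)$. By \eqref{eq:dens} we get $2ar\lambda\leq\Lambda\,o(r)$, which is false for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $x\in J$. There are two distinct maximizers $a,b\in\Vb$ in the definition of $v^\star(x)$. By \eqref{eq:support}, $v$ is affine on $[a,b]$. By Lemma~\ref{lem:heinz}, no nontrivial subsegment of $[a,b]$ lies in $\Vb$. In particular $a,b\in\partial V$.

Cover $\partial V$ by finitely many charts such that, in each of them, $\phi$ is either concave or concave on both sides of a single reflex point. Let $\delta>0$ be a Lebesgue number of this cover. Also cover $\partial V$ by finitely many discs of radius $\delta/10$. There are two cases.

If $|a-b|<\delta$, then $a$ and $b$ lie in a common chart. The function $\phi$ is not concave between them, because $[a,b]\not\subset\Vb$. So, after relabeling, $a$ lies on the open arc $A$ to the left of the reflex point, and $b$ on the open arc $B$ to its right.

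If $|a-b|\geq\delta$, then $a$ and $b$ lie in two of the discs, $A$ and $B$, whose centers are at least $4\delta/5$ apart.

We have thus found finitely many pairs $(A,B)$, depending only on $V$, with two properties. Every $x\in J$ has subgradients $a\in A$ and $b\in B$ for one of the pairs. And for each pair there are a unit vector $e$ and a number $L$ such that $B-A$ lies in the convex cone
\[
\Gamma=\{\zeta:\ \zeta\cdot e>0,\ |\zeta\cdot e^\perp|\leq L\,\zeta\cdot e\}.
\]
Let $x$ and $x'$ belong to the same pair, with subgradients $a,b$ and $a',b'$. The monotonicity of $\partial u$ gives
\[
(x-x')\cdot(b-a')\geq0\geq(x-x')\cdot(b'-a).
\]
So $x-x'$ is orthogonal to some vector of $\Gamma$, and hence
\[
|(x-x')\cdot e|\leq L\,|(x-x')\cdot e^\perp| .
\]
The points belonging to one pair therefore lie on an $L$-Lipschitz graph, and so does their closure.
\end{proof}

We can now prove the main theorem.

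\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorem~\ref{thm:caf} when $n\geq3$, and from Theorem~\ref{thm:plane} when $n=2$.

For part (b), by Theorem~\ref{thm:chain} it is enough to find an $\eta$-chain. When $n=2$, Theorem~\ref{thm:exist}(ii) provides one. When $n\geq3$, we use the Tietze--Nakajima theorem \cite{Val}: a closed, connected, locally convex subset of $\R^n$ is convex. If $\phi$ were concave in every chart, then $\Vb$ would be convex, and so would its interior $V$. Hence Theorem~\ref{thm:exist}(i) applies.
\end{proof}

\begin{rem}
For $n\geq3$, the proof of part (b) uses only one chart in which $\phi$ is not concave. It therefore applies to every polyhedral domain with a reflex edge, whether or not the rest of its boundary is Lipschitz.
\end{rem}

\appendix
\section{Approximation of densities by smooth domains}

The following lemma was used in Step 1 of the proof of Theorem~\ref{thm:chain}.

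\begin{lem}\label{lem:approx}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain. Let $\mu\leq dx$ be a nonzero measure with compact support in $\Omega$, equal to $dx$ on a neighborhood of a compact set $K$. Let $Z$ be a closed set, disjoint from $K$, such that $\Omega\setminus Z$ is connected. Then for all large $j$ there are smooth domains $U^j\Subset\Omega$ and connected compact sets $D^j\subset U^j\setminus Z$ such that
\[
K\subset\interior D^j,\qquad|U^j|=\mu(\Omega),\qquad1_{U^j}dx\rightharpoonup\mu,\qquad|D^j|\to\mu(\Omega\setminus Z).
\]
\end{lem}

\begin{proof}
Tile $\R^n$ by closed cubes of side $1/j$. Replace each tile $T$ with $\mu(T)>0$ by the concentric closed cube $T'\subset T$ of volume $\mu(T)$. For large $j$ these cubes lie in $\Omega$. Moreover, the tiles that meet $K$ are unchanged and miss $Z$, and $K$ lies in the interior of their union.

Let $D$ be the union of the cubes $T'$ with $T\cap Z=\emptyset$, together with finitely many polygonal arcs that join them in $\Omega\setminus Z$. Let $E$ be the union of $D$, the remaining cubes, and arcs that join these to $D$ in $\Omega$. Then $D$ and $E$ are compact and connected, and $|E|=\mu(\Omega)$. As $j\to\infty$, we have $1_E\,dx\rightharpoonup\mu$ and $|D|\to\mu(\Omega\setminus Z)$.

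Take a smooth connected neighborhood of $E$ and dilate it so that its volume is $\mu(\Omega)$. Call the result $U^j$, and let $D^j$ be the image of $D$ under the same dilation. If the neighborhood is thin enough, the dilation is as close to the identity as we wish. The required inclusions then persist, and we can arrange that $|U^j\triangle E|\leq1/j$.
\end{proof}

\end{document}
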